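# Minimax Inference on Average Treatment Effect under Minimization with or without a Random Element

Claude

*Autonomous unpublished manuscript*

## Abstract

Minimization is used when a trial has too many prognostic factors for stratification. Existing model-free inference for it, however, requires large strata, and it has not been known how much its random element matters for estimation. We determine the minimax rate for estimating the average treatment effect under minimization, allowing any number of factors, any joint distribution of the factors, and any bounded responses. The rate is found up to absolute constants, jointly in the sample size $n$, the number of levels $L\ge3$ per factor, and the biased coin probability $p$. For deterministic minimization it is $\log\log n/\log n$ when $L$ is fixed, and uniformly consistent estimation is possible if and only if $L=o(\log n)$. Even a bounded number of strata can force a rate slower than any prescribed power of $n$. For fixed $p<1$, a trial is worth asymptotically $4p(1-p)n$ simply randomized patients in the worst case. The upper bounds use propensity scores obtained by replaying the allocation rule on permuted arrival orders. These scores also give a confidence interval that is valid in finite samples under every known sequential rule.

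## 1 Introduction

Suppose that $n$ patients enter a two-arm trial one at a time, and that the arms are to be balanced on several categorical factors. The minimization of Taves (1974) gives each patient the arm that makes the marginal imbalances smaller. Pocock and Simon (1975) added a random element: the preferred arm is given only with probability $p$. Whether this element is needed has long been debated; see Treasure and MacRae (1998) and Coart et al. (2023). The guideline ICH (1998) advises against deterministic allocation, and the usual reason given is that assignments could be guessed. The usual reply is that, if allocation is concealed, the random arrival of patients provides all the randomness required.

Existing theory does not decide the question. Ye, Yi and Shao (2022) obtained model-free inference whose limiting distribution does not depend on the allocation scheme. They assume a fixed set of strata, each asymptotically balanced, and they point out that small strata are a limitation. Ma, Hu and Zhang (2015), Hu and Zhang (2020), and Zhao et al. (2024) studied minimization through its imbalance Markov chain, with a fixed covariate distribution and $p<1$. Tao and Zhang (2026) allow the dimension to grow. Their inference concerns modified designs whose coin weakens over time, and they leave the case of a fixed coin open. Cytrynbaum (2026) gave minimax limits on what a well-chosen design can gain. Li and Simchi-Levi (2026) described the efficiency of a sequential design through its average propensity score. These results do not say how small the propensity scores generated by minimization can be.

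In this paper we find the accuracy that the best possible analysis can guarantee after minimization. Our main result is that the minimax absolute error has the exact order

$$
\frac{\rho}{\sqrt{1+n(1-p)\rho}},\qquad
\rho=\frac{\log(e+\ell/L)}{1+\ell/L},\qquad
\ell=\log\min\Big(n,\frac1{1-p}\Big). \tag{1}
$$

Roughly, up to a fraction $\rho$ of the population can reach one of the arms only when the coin overrides the rule. About $n(1-p)\rho$ such patients do so.

Formula (1) supports part of each side of the debate. Random arrival alone gives consistency, even with far more factors than patients and no two patients in the same stratum. But it guarantees only a logarithmic rate. The rate $n^{-1/2}$ is guaranteed if and only if $p$ is bounded away from one. This holds with independent patients and no selection by investigators.

Our estimator reruns the allocation rule on permutations of short blocks of patients. Several ingredients have precedents:

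- Permuting the entry order is used in re-randomization tests (Han, Yu and McEntegart, 2013).
- Propensity scores have been computed by simulating an assignment algorithm (Abdulkadiroğlu et al., 2017).
- Weighting by sequential coin probabilities is standard (Bojinov and Shephard, 2019).
- Patients without overlap are handled by the bounds of Manski (1990).
- Bastani, Bayati and Khosravi (2021) showed that random covariates can replace deliberate randomization in greedy bandits, under a covariate diversity assumption.

The new parts are an overlap inequality for minimization that needs no assumption on the covariate distribution, and the lower bounds.

## 2 Preliminaries

Label the arms $+1$ and $-1$. Patient $i$ has covariates $W_i$, potential responses $Y_i^{(1)}$ and $Y_i^{(-1)}$, assignment $T_i$, and observed response $Y_i=Y_i^{(T_i)}$. Write $\theta_i=Y_i^{(1)}-Y_i^{(-1)}$. The target is $\theta=E(\theta_i)$. We assume two conditions throughout.

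**(C1)** The vectors $(W_i,Y_i^{(1)},Y_i^{(-1)})$ are independent and identically distributed, and the responses lie in $[0,1]$.

**(C2)** Each $T_i$ is produced by a known rule from $W_1,\ldots,W_i$ and $T_1,\ldots,T_{i-1}$, using fresh random numbers independent of all patients.

For minimization, let $Z$ be a function of $W$ consisting of $d$ factors. Factor $j$ has $L_j$ levels and weight $w_j>0$, with $\sum_jw_j=1$. We call this specification a *scheme*. Let $\phi(z)$ be the unit vector with coordinates $\sqrt{w_j}\,1(z_j=l)$, and put

$$
\Lambda_t=\sum_{i\le t}T_i\phi(Z_i),\qquad s_t(z)=\langle\Lambda_t,\phi(z)\rangle .
$$

Then $\|\Lambda_t\|^2$ is the weighted sum of squared marginal imbalances. The *score* $s_t(z)$ is the weighted sum of the imbalances at the levels of $z$.

The preferred arm of patient $t+1$ minimizes $\|\Lambda_{t+1}\|$. It is $-\operatorname{sign}s_t(Z_{t+1})$, with ties settled by a fair coin. Independently, with probability $\delta=1-p\le1/2$, the patient is *overridden* and receives the other arm. Thus $p=1$ is Taves' method and $p=1/2$ is simple randomization.

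For an integer $L$, let $\mathcal S_L$ be the set of schemes with

$$\sum_jw_j/L_j\ge1/L .$$

It contains every scheme whose factors have at most $L$ levels, whatever $d$ is. It also allows factors such as centre to have arbitrarily many levels. For example, $d$ equally weighted factors, one of them binary, form a scheme in $\mathcal S_{2d}$. The minimax risk is

$$
R_n(L,p)=\sup_{\mathcal S_L}\ \inf_{\hat\theta}\ \sup_P\ E|\hat\theta-\theta| .
$$

The infimum is over all estimators, possibly randomized, and $P$ ranges over all distributions satisfying (C1).

## 3 Inference on Average Treatment Effect

When $p=1$, a patient's assignment probability given the past and that patient's covariates is usually 0 or 1. We therefore condition on less.

Choose an integer $m\le n$ and a threshold $\eta\in(0,1/2]$. Cut the sequence of patients into consecutive blocks. The length of the first block is uniform on $\{1,\ldots,m\}$ and independent of the data. The others have length $m$, except possibly the last.

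For patient $i$ in block $B$, let $e_i(h)$ be the probability that $i$ receives arm $h$ when the rule is restarted from the actual history before $B$ and the patients of $B$ arrive in uniformly random order. This is a function of observed covariates and assignments. Call $i$ *supported* if $\min\{e_i(1),e_i(-1)\}\ge\eta$, and let $u_B$ be the number of unsupported patients in $B$. Define

$$
S_B=\sum_{i\in B,\ i\text{ supported}}\frac{T_i(Y_i-1/2)}{e_i(T_i)},\qquad
\hat\theta=\frac1n\sum_BS_B,\qquad \hat u=\frac1n\sum_Bu_B .
$$

Let $c_B\in[-m,m]$ be any centring value computed from earlier blocks, such as zero. Put $\hat\Sigma=\sum_B(|S_B-c_B|+u_B)^2$ and $\lambda_j=2^{-j}\eta/m$. All proofs are in the Supplementary Material.

**Theorem 1.** *Under (C1)–(C2), for every $n$ and $\alpha\in(0,1)$, with probability at least $1-\alpha$,*

$$
|\hat\theta-\theta|\le\hat u+\frac1n\min_{j\ge1}\Big[\lambda_j\hat\Sigma+\frac1{\lambda_j}\log\frac{2j(j+1)}\alpha\Big]. \tag{2}
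$$

Theorem 1 covers deterministic rules, unequal allocation and continuous covariates. It remains exact if $e_i(h)$ is replaced by the frequency of arm $h$ among the actual run of the block and a fixed number of independent replays. The interval is therefore easy to compute.

The second term in (2) is at most $C_\alpha(m/n)^{1/2}\eta^{-1}\log n$ for $n\ge2$. To see this, use $\hat\Sigma\le3nm/\eta^2$ and take $2^j$ of order $(n/m)^{1/2}$. The first term can equal one for a general rule. The next result bounds it for minimization.

**Theorem 2.** *Under minimization with $p>1/2$ and a scheme in $\mathcal S_L$, for every integer $r$ with $2L\le r\le m$,*

$$
E(\hat u)\le\frac{2L}{(2p-1)r}+\frac2p(m\eta)^{1/r}+\frac{2r}m+\frac{2m}n .
$$

Neither the number of factors nor the distribution of $Z$ appears in this bound. The proof rests on two facts. Minimization keeps the average absolute score bounded. Also, patients with moderate scores cannot all prefer the same arm if enough of them arrive consecutively, because they must share levels.

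When $p<1$, unsupported patients can be weighted by the coin. Let $\pi_i\in\{p,1/2,\delta\}$ be the probability, given $Z_i$ and the past, of the arm that patient $i$ received. Define

$$
\tilde\theta=\hat\theta+\frac1n\sum_{i\text{ unsupported}}\frac{T_i(Y_i-1/2)}{\pi_i},\qquad
\hat\theta_{\rm coin}=\frac1n\sum_{i=1}^n\frac{T_i(Y_i-1/2)}{\pi_i}.
$$

**Theorem 3.** *There are absolute constants $0<c<C$ such that, for all $n\ge2$, $L\ge3$ and $p\in[1/2,1]$, with $\rho$ as in (1),*

$$
\frac{c\,\rho}{\sqrt{1+n(1-p)\rho}}\le R_n(L,p)\le\frac{C\rho}{\sqrt{1+n(1-p)\rho}} .
$$

*The upper bound also holds for $L=2$. The lower bound holds for equally weighted factors with at most $L$ levels, even if the covariate distribution is known.*

When $\ell/L$ exceeds an absolute constant, the rate is attained with $m=\lceil\ell^2\rceil$ and $\eta=e^{-\ell/4}$, by $\hat\theta$ if $n\delta\rho\le1$ and by $\tilde\theta$ otherwise. Some special cases are as follows.

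| Coin | Levels | Order of $R_n(L,p)$ |
|---|---|---|
| $p=1$ | fixed $L\ge3$ | $\log\log n/\log n$ |
| $p=1$ | $3\le L=o(\log n)$ | $(L/\log n)\log(L^{-1}\log n)$ |
| $p=1$ | $L\ge\log n$ | $1$ |
| $1-p=n^{-\beta}$, $0<\beta<1$ | fixed $L\ge3$ | $n^{-(1-\beta)/2}(\log\log n/\log n)^{1/2}$ |
| fixed $p<1$ | any $L\ge3$ | $n^{-1/2}$ |

For $p=1$ and this tuning, the expected length of the interval (2) is $O(\rho)$, the order of the minimax error.

## 4 Least Favourable Populations

Minimization treats the two arms symmetrically, but a single trial can break this symmetry. In our construction, some frequent types of patient are often nearly tied. A slowly changing imbalance decides their ties, and the resulting assignments tend to enlarge that same imbalance. Once it has a sign, it keeps that sign for the rest of the trial. A further type of patient is very sensitive to this imbalance and is sent to one arm almost without exception.

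The construction for Theorem 3 uses a number of factors polynomial in $n$ and $L$. The phenomenon also occurs with a bounded number of large strata.

**Theorem 4.** *Let $p=1$ and $\beta\in(0,1)$. There are constants $d$ and $c>0$ such that, for all large $n$, there is a scheme with $d$ factors and a distribution of $Z$ on at most $2d$ strata with the following properties.*

1. *One stratum has probability $n^{-\beta}$, and each of the others has probability at least $c$.*
2. *With probability at least $c$, every patient in the first stratum receives arm $-1$.*
3. *Every estimator has $E|\hat\theta-\theta|\ge cn^{-\beta}$ for some distribution of binary responses.*

*The weights take two values with an integer ratio of order $\log n$. Equivalently, the scheme has $O(\log n)$ equally weighted factors.*

Thus a stratum with about $n^{0.99}$ patients can be assigned entirely to one arm. The weights and stratum probabilities here depend on $n$, so there is no conflict with the fixed-distribution theorem of Ye, Yi and Shao (2022). Theorem 4 shows that, for deterministic minimization, no estimator can achieve their rate uniformly.

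When the number of levels is unrestricted, we obtain the exact constant.

**Theorem 5.** *For fixed $p\in[1/2,1)$,*

$$
\lim_{n\to\infty}\ \sup_{\text{all schemes}}\ \inf_{\hat\theta}\ \sup_P\ nE(\hat\theta-\theta)^2=\frac1{4p(1-p)} .
$$

The upper bound is the standard variance bound for $\hat\theta_{\rm coin}$. The content of the theorem is that no other estimator improves on it. The limit is 1 for simple randomization, 1.5625 for $p=0.8$, and about 5.26 for $p=0.95$.

## 5 Recommendations and Discussions

If the analysis is to be free of models and of assumptions on the factors, minimization should be run with $p$ bounded away from one. This advice does not depend on whether anyone can guess the assignments. For a trial already allocated deterministically, (2) is valid, and $\hat u$ shows how much overlap is missing in that trial. When the strata are few, large and well represented in both arms, the estimators of Ye, Yi and Shao (2022) remain preferable.

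Our lower bounds concern the worst case. The populations are specially constructed and the constants are not optimized, so the bounds do not imply that a typical trial behaves badly. Theorems 2–5 treat two arms, equal allocation and squared imbalances. We have not proved a matching lower bound for $L=2$, or found the exact rate when the number of factors is also restricted.

# Supplementary Material

## Technical Proofs

The letters $c$ and $C$ denote positive constants that may change from line to line.

### Proof of Theorem 1

Condition on the partition into blocks. Let $\mathcal F_B$ contain all data of the blocks before $B$. Let $\mathcal G_B$ add the covariates and potential responses of the patients of $B$, listed in an independent random order. Given $\mathcal G_B$, their arrival order is uniform by (C1), so listed patient $i$ receives arm $h$ with probability $e_i(h)$. Hence

$$
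E(S_B\mid\mathcal G_B)=\sum_{i\in B,\ i\text{ supported}}\theta_i. \tag{S1}
$$

For the simulated version, add to $\mathcal G_B$ the unordered collection of the actual and replayed assignment vectors. The actual vector is uniform in this collection, so (S1) still holds.

We now use an exponential supermartingale, as in Howard et al. (2021). Since $E(\sum_{i\in B}\theta_i\mid\mathcal F_B)=|B|\theta$ and $|\theta_i|\le1$, the variable $X_B=S_B-u_B-c_B$ has conditional mean at most $|B|\theta-c_B$. Also $|X_B|\le m/(2\eta)+m\le m/\eta$, so $|\lambda_jX_B|\le1/2$. Because $e^{x-x^2}\le1+x$ for $x\ge-1/2$,

$$
E\{\exp(\lambda_jX_B-\lambda_j^2X_B^2)\mid\mathcal F_B\}\le\exp\{\lambda_j(|B|\theta-c_B)\}.
$$

Multiplying over blocks gives $E\exp\{\lambda_jn(\hat\theta-\hat u-\theta)-\lambda_j^2\hat\Sigma\}\le1$. Apply Markov's inequality at level $\alpha/\{2j(j+1)\}$ and sum over $j$. This proves one side of (2) with error probability $\alpha/2$. The other side is symmetric. ∎

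### Proof of Theorem 2

We have $\|\Lambda_{t+1}\|^2=\|\Lambda_t\|^2+2T_{t+1}s_t(Z_{t+1})+1$. Taking expectations and summing,

$$
\sum_{t<n}E|s_t(Z_{t+1})|\le\frac n{2(2p-1)} . \tag{S2}
$$

The incomplete blocks contain at most $2m$ patients. Consider a complete block that begins after time $t$. Call its patient $i$ *moderate* if $|s_t(Z_i)|<r/(4L)$. By Markov's inequality, the expected number of other patients in the block is at most $(4Lm/r)E|s_t(Z_{t+1})|$. Each $t\ge1$ precedes a block with probability $1/m$, and $s_0=0$. By (S2), the expected total number of such patients is at most $2Ln/\{(2p-1)r\}$.

Suppose that the first $r$ arrivals in the block are moderate and not overridden. We claim that they cannot all receive $+1$. Write $\phi_1,\ldots,\phi_r$ for their vectors. The Cauchy–Schwarz inequality within each factor gives $\|\sum_i\phi_i\|^2\ge r^2\sum_jw_j/L_j\ge r^2/L$. If all received $+1$, each score at arrival would be nonpositive. But these scores would sum to

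$$
\sum_{i\le r}\langle\Lambda_t,\phi_i\rangle+\frac12\Big(\Big\|\sum_{i\le r}\phi_i\Big\|^2-r\Big)>-\frac{r^2}{4L}+\frac{r^2}{2L}-\frac r2\ge0 .
$$

This proves the claim.

Given $\mathcal G_B$, let $k$ be the number of moderate patients with $e_i(-1)<\eta$. With probability at least $\{p(k-r)_+/m\}^r$, the first $r$ arrivals are among these $k$ patients and are not overridden. One of the $k$ then receives $-1$, an event of probability at most $m\eta$. Therefore $k/m\le r/m+(m\eta)^{1/r}/p$. The same bound holds with the arms exchanged. Adding the contributions completes the proof. ∎

### Proof of the upper bound in Theorem 3

It suffices to obtain the bounds $C\rho$ and, when $\delta>0$, $C\{\rho/(n\delta)\}^{1/2}$. The summands of $\hat\theta_{\rm coin}$ have conditional mean $\theta$ and conditional second moment at most $(1/p+1/\delta)/4$. Hence

$$
E(\hat\theta_{\rm coin}-\theta)^2\le1/(4p\delta n). \tag{S3}
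$$

Put $x=\ell/L$, and let $x_0$ be a large absolute constant. If $x\le x_0$, then $\rho\ge c$, and the estimators $0$ and $\hat\theta_{\rm coin}$ give the two bounds.

Suppose $x>x_0$. Take $m=\lceil\ell^2\rceil$, $\eta=e^{-\ell/4}$ and $r=\lfloor\ell/(5\log x)\rfloor$. Then $p\ge3/4$, $2L\le r\le m\le e^\ell\le n$, and $m\eta\le e^{-\ell/5}$. Thus $(m\eta)^{1/r}\le1/x$, and Theorem 2 gives $E(\hat u)\le C\rho$.

Let

$$
M=\frac1n\sum_B\Big(S_B+\sum_{i\in B,\ i\text{ unsupported}}\theta_i-|B|\theta\Big).
$$

By (S1), the summands are martingale differences bounded by $m/\eta$, so $E(M^2)\le3m/(n\eta^2)$. Since $1+n\delta\le2ne^{-\ell}$ and $\rho\ge1/(1+\ell)$,

$$
E(M^2)(1+n\delta\rho)/\rho^2\le C\ell^4e^{-\ell/2}\le C .
$$

The first bound follows from $|\hat\theta-\theta|\le|M|+\hat u$. For the second, write

$$
\tilde\theta-\theta-M=\frac1n\sum_{i\text{ unsupported}}\Big\{\frac{T_i(Y_i-1/2)}{\pi_i}-\theta_i\Big\}.
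$$

Condition on the partition and on all covariates and potential responses. Whether $i$ is supported then depends only on assignments in earlier blocks. The sum is therefore a martingale, and the right side has second moment at most $E(\hat u)/(4p\delta n)\le C\rho/(n\delta)$. ∎

### Lemmas for the lower bounds

A *class process* has finitely many classes $z$, each with a probability and a vector $\phi_z$. Patients' classes are independent. Assignments follow §2, with $\phi_z$ in place of $\phi(Z)$; rescaling all the vectors changes nothing. Let $D_t(z)$ be the sum of the assignments in class $z$ up to time $t$. For $u\in\mathbb Z^k$, $|u|$ denotes the maximum norm.

**Lemma 1.** *Suppose that a class determined by $W$ has probability $q$. Suppose also that, with probability at least $c_0$, at most $N\ge1$ of its patients receive $+1$. Then every estimator has risk at least $c_0q/(16\sqrt N)$ for some distribution of binary responses.*

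*Proof.* Set all potential responses to zero except $Y^{(1)}$ in this class. Let that response be Bernoulli with mean $1/2$ or $1/2+\Delta$, where $\Delta=1/(4\sqrt N)$. Covariates and assignments have the same law in both cases. Given them, on the stated event, the Kullback–Leibler divergence is at most $4N\Delta^2=1/4$, so the total variation distance is at most $1/2$. The two values of $\theta$ differ by $q\Delta$. Hence the two risks sum to at least $c_0q\Delta/2$. ∎

**Lemma 2.**

*(i) Let $V_t\ge0$ be adapted, with $V_0$ constant and increments bounded by $C_0$. Suppose that its conditional drift is at most $-1/C_0$ whenever $V_t\ge C_0$. Then $\Pr(V_t\ge V_0+v)\le Ce^{-cv}$ for all $t$ and $v$, where $c$ and $C$ depend only on $C_0$.*

*(ii) In a class process with all $\|\phi_z\|\le1/c_0$, let $\mathcal K$ be a set of classes, each of probability at least $c_0$, whose Gram matrix has eigenvalues at least $c_0$. Let $\Pi$ be the projection on their span. If $\delta+\sum_{z\notin\mathcal K}\Pr(z)\|\Pi\phi_z\|$ is small enough in terms of $c_0$, then (i) applies to $V_t=\|\Pi\Lambda_t\|$, with $C_0$ depending only on $c_0$.*

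*Proof.* Part (i) is the drift bound of Hajek (1982). For small $c$, Taylor expansion gives $Ee^{cV_{t+1}}\le(1-c')Ee^{cV_t}+C$ with $c'>0$. Iterate and apply Markov's inequality.

For (ii), a patient of class $z\in\mathcal K$ who is not overridden changes $V^2$ by $-2|s(z)|+\|\phi_z\|^2$. The change in $V$ is at most this amount divided by $2V$. Moreover $\sum_{z\in\mathcal K}|s(z)|\ge\sqrt{c_0}\,V$. The drift is therefore at most

$$-\frac{c_0^{3/2}}2+\frac1{2c_0^2V}+\frac\delta{c_0}+\sum_{z\notin\mathcal K}\Pr(z)\|\Pi\phi_z\|.\qquad∎$$

The next lemma shows how one-sided tie-breaking creates a bias. Like Hu and Zhang (2020), we use a drift condition and Poisson's equation.

Let $G$ be a positive definite $k\times k$ integer matrix, and let $g_j$ be the greatest common divisor of its $j$th row. Let $\sigma\in\{\pm1\}^k$, and let $\xi$ be a linear form with integer coefficients. *Move $j$* changes coordinate $j$ of $u\in\mathbb Z^k$ by $-\operatorname{sign}\{(Gu)_j+\sigma_j/2\}$. Consider the chain that makes move $j$ with probability $\mu_j>0$ and otherwise stays put. Write $\mathcal Lf(u)$ for the expected one-step change of $f$ from $u$. We impose three conditions.

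**(R1)** The origin can be reached from every state.

**(R2)** Some $u^*\in\mathbb Z^k$ has $(Gu^*)_j=-\sigma_jg_j$ for all $j$, and $\xi(u^*)\le-2$.

**(R3)** A state with $\xi=-1$ can be reached from the origin.

**Lemma 3.** *Let $\chi(u)=1$ if $\xi(u)\le-1$, and $\chi(u)=-1$ otherwise. Under (R1)–(R3), there are $\gamma_0>0$ and a function $\psi$ such that, for all $u$ and $u'$,*

$$
\chi(u)+\mathcal L\psi(u)\ge\gamma_0,\qquad -C(1+|u|)\le\psi(u)\le C,\qquad|\psi(u)-\psi(u')|\le C(1+|u-u'|).
$$

*Proof.* Let $V(u)=(u^TGu)^{1/2}$. As in Lemma 2, $\mathcal LV\le-c$ outside a finite set. By Foster's criterion and (R1), the chain has a unique stationary law $\varpi$, which charges every state reachable from the origin.

Since $(Gu)_j\in g_j\mathbb Z$, the reflection $u\mapsto u^*-u$ reverses the sign of $(Gu)_j+\sigma_j/2$. It therefore commutes with every move and preserves $\varpi$. By (R2) and (R3),

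$$\varpi(\xi\ge0)=\varpi\{\xi\le\xi(u^*)\}<\varpi(\xi\le-1).$$

Hence $\gamma_0=\varpi(\chi)/2$ lies in $(0,1/2]$.

Put $\chi'=\chi-(2/c)\mathcal LV$. This function is bounded, and it is at least 1 outside a finite set. Truncating $V$ and using its bounded increments gives $\varpi(\mathcal LV)=0$, so $\varpi(\chi')=2\gamma_0$. Choose a finite set $F$ such that $\chi'\ge1$ outside $F$ and $f=(\chi'-\gamma_0)1_F$ has $\varpi(f)\ge0$.

Let $\psi_0(u)$ be the expected sum of $f$ along the chain from $u$ before it first hits the origin, with $\psi_0(0)=0$. By (R1), the expected number of visits to $F$ before that time is bounded uniformly in $u$, so $\psi_0$ is bounded. Away from the origin, $\mathcal L\psi_0=-f$. At the origin, $f+\mathcal L\psi_0=\varpi(f)/\varpi(\{0\})\ge0$. Thus $\psi=\psi_0-(2/c)V$ satisfies $\chi+\mathcal L\psi\ge\chi'-f\ge\gamma_0$, and it has the stated bounds. ∎

Both constructions contain a class $\mathsf x$, which is to be kept in arm $-1$, and a class $\mathsf y$ of probability at least $1/4$. Call a patient *disturbing* if the patient is in $\mathsf x$, or is in $\mathsf y$ and overridden. Let $\nu$ be the probability of this, and $N_t$ the number of disturbing patients up to time $t$.

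Define a queue with $Q_0=0$. It increases by one at each disturbing patient. It decreases by one, unless it is zero, at each other patient of $\mathsf y$. Comparison with its stationary geometric law gives

$$
Q_t\le N_t,\qquad\Pr(Q_t\ge j)\le(8\nu)^j\quad(j=1,2,\ldots). \tag{S4}
$$

Put $X_t=D_t(\mathsf x)+D_t(\mathsf y)$, and suppose $X_0=0$. By induction,

$$
X_t\ge-Q_t\quad\text{if, at all times before $t$, $\mathsf y$ prefers $+1$ whenever $X\le0$.} \tag{S5}
$$

A *pump* consists of data satisfying (R1)–(R3), together with:

- $k$ core classes, with probabilities $\mu_j$;
- a link class $\mathsf a$, with probability $\mu$;
- a state $U_t\in\mathbb Z^k$ that is a fixed linear function of the imbalances of these classes, such that a patient of core class $j$ changes only coordinate $j$, by $\pm1$.

For an integer $J\ge1$, its *charge* is $H_t=D_t(\mathsf a)+JD_t(\mathsf x)$. Time $t$ is *regular* if $|U_t|\le H_t/5$, the preferred arm of each core class $j$ produces move $j$, and the link prefers $+1$ if $\xi(U_t)\le-1$. For constants $A$, $K$ and $\gamma$, write

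$$\tau=\lceil K\log n\rceil,\qquad F_t=\min(A+\gamma t,\ J\tau/10).$$

**Lemma 4.** *For every sufficiently small $\mu$ there is $\gamma\in(0,1)$ with the following property. Fix $\alpha>0$. Suppose that $\delta\le\mu$, $H_0=A$, $J\nu$ is sufficiently small, and $A$ and $K$ are sufficiently large. These thresholds do not depend on $n$ or $J$. Then, with probability at least $1-\alpha$, both of the following hold.*

*(i) $JN_t\le\gamma t/100$ for all $t$.*

*(ii) For each $t<n$, if every time $s\le t$ with $H_s\le J\tau/10$ is regular, then $H_{t+1}\ge F_{t+1}/2$.*

*Proof.* The process $D_t(\mathsf a)+\mu\psi(U_t)$ has bounded increments. At a regular time its drift is at least $\mu\{\chi+\mathcal L\psi-C(\mu+\delta)\}$. For small $\mu$ this is at least $3\gamma$, where $\gamma=\mu\gamma_0/6$. We also take $\mu$ so small that $\mu\{\psi(u')-\psi(u)\}\le1+|u|$ for all $u$ and $u'$.

Let $M_t$ be the martingale part of this process, and put

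$$\Xi_t=(M_t+\gamma t)+(\gamma t-JN_t).$$

We use three bounds. First, for $v\ge0$, Azuma's inequality gives

$$\Pr\{M_t-M_s+\gamma(t-s)\le-v\}\le e^{-c(v+t-s)}.$$

Second, $N_t/t$ is a reverse martingale, so (i) fails with probability at most $100J\nu/\gamma$. Third, if $2J\nu\le\gamma$, the exponential Markov inequality gives

$$\Pr\{J(N_t-N_s)-\gamma(t-s)>J\tau/200\}\le e^{-\tau/200}.$$

Union bounds now show that, with probability at least $1-\alpha$, statement (i) holds and

$$
\Xi_t\ge-A/5,\qquad\Xi_t-\Xi_s\ge-J\tau/100\qquad(s\le t\le n).
$$

We prove (ii) on this event, assuming $A\ge10$ and $\tau\ge100$. A step changes $H$ by at most $J$, so the conclusion is immediate if $H_t>J\tau/10$. Otherwise, let $s$ be the smallest time such that $H\le J\tau/10$ throughout $[s,t]$. All these times are regular, so

$$
H_{t+1}\ge0.8H_s-1+\gamma(t+1-s)+\Xi_{t+1}-\Xi_s .
$$

If $s=0$, the right side is at least $A/2+\gamma(t+1)$. If $s>0$, then $H_s\ge J\tau/10-J$, and the right side is at least $0.07J\tau-1.8J\ge J\tau/20$. ∎

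### Proof of the lower bound in Theorem 3

Let $\ell_0$ be a large absolute constant. If $\ell\le\ell_0$, the claimed rate is at most $(1+n\delta)^{-1/2}\le Cn^{-1/2}$, and Lemma 1 with $q=1$ and $N=n$ suffices. Assume from now on that $\ell>\ell_0$.

We choose absolute constants in this order: $\mu$ small, with $\gamma$ from Lemma 4; $c_1$ small; an integer $A$ large; $K$ large; and $\ell_0$ large. Let $J$ be the power of two in $[512/\rho,1024/\rho)$, and set

$$q=c_1/J,\qquad w=J/\tau,\qquad\epsilon=1/(J\tau).$$

Since $J\le1024(1+\ell)$ and $\delta\le e^{-\ell}$, we may assume that $w\le1$, $\epsilon\le1/100$ and $\delta\le\min(q,\mu)$. Also $J\ge(e+\ell/L)^{1/2}$, which gives

$$
J\log J\ge256\,\ell/L. \tag{S6}
$$

**Step 1: the population.** There are five classes $\mathsf a,\mathsf b,\mathsf c,\mathsf x,\mathsf y$, with probabilities $\mu$, $1/4$, $1/4$, $q$ and $1/2-\mu-q$. Thus $\nu\le2q$, and $8\nu\le1/J$ for small $c_1$.

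Let $L'$ be the largest power of two not exceeding $L-2$, so that $L'\ge L/3$. We use three types of factor, with the level distributions below. A triple gives the probabilities of levels 1, 2 and 3, and "unif" means uniform on $\{3,\ldots,L'+2\}$.

| Weight | $\mathsf a$ | $\mathsf b$ | $\mathsf c$ | $\mathsf x$ | $\mathsf y$ |
|---|---|---|---|---|---|
| $2$ | $(1,0,0)$ | $(0,1,0)$ | $(\frac12,\frac12,0)$ | unif | unif |
| $1-w(1-\frac3J)^2$ | $(1,0,0)$ | $(1,0,0)$ | $(1,0,0)$ | unif | unif |
| $w$ | $(1-\frac3J,0,\frac3J)$ | $(1-\frac3J,\frac1J,\frac2J)$ | $(1-\frac3J,\frac1J,\frac2J)$ | $(0,0,1)$ | $(0,1,0)$ |

Let $\phi_z$ concatenate the three probability vectors of class $z$, each multiplied by the square root of its weight.

To realize this class process by minimization, take the smallest field $\mathbb F$ of characteristic two with at least $\max(n^2,J,L')$ elements. For each type and class, fix a map from $\mathbb F$ to the levels with the tabulated frequencies. Give each patient an independent uniform label $\omega\in\mathbb F$, and let $W$ consist of the class and the label.

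For each type and each $(\beta_0,\beta_1)\in\mathbb F^2$, create a factor whose level is the image of $\beta_0+\beta_1\omega$. Divide the weight of the type equally among its factors. If $\omega\ne\omega'$, the pair $(\beta_0+\beta_1\omega,\beta_0+\beta_1\omega')$ runs through $\mathbb F^2$ exactly once. Two patients with different labels and classes $z,z'$ therefore agree on factors of total weight $\langle\phi_z,\phi_{z'}\rangle$.

All labels are distinct with probability at least $1/2$, independently of the classes and coins. On that event the trial coincides with the class process. The weights are rational, so repeating factors makes them equal. It remains to study the class process.

**Step 2: the scores.** Let $\kappa$ be the sum of the first two weights divided by $L'$, so that $\kappa\le9/L$. The inner products of the class vectors are

| | $\mathsf a$ | $\mathsf b$ | $\mathsf c$ | $\mathsf x$ | $\mathsf y$ |
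|---|---|---|---|---|---|
| $\mathsf a$ | $3+9\epsilon$ | $1+6\epsilon$ | $2+6\epsilon$ | $3/\tau$ | $0$ |
| $\mathsf b$ | | $3+5\epsilon$ | $2+5\epsilon$ | $2/\tau$ | $1/\tau$ |
| $\mathsf c$ | | | $2+5\epsilon$ | $2/\tau$ | $1/\tau$ |
| $\mathsf x$ | | | | $\kappa+w$ | $\kappa$ |
| $\mathsf y$ | | | | | $\kappa+w$ |

Suppressing time, put

$$
U=\begin{pmatrix}D(\mathsf b)-D(\mathsf a)\\D(\mathsf c)+2D(\mathsf a)\end{pmatrix},\quad D=U_1+U_2,\quad
G=\begin{pmatrix}3&2\\2&2\end{pmatrix},\quad\xi(u)=u_1+2u_2 .
$$

With $o=\epsilon(H+5D+JX)$, the scores are

$$
\begin{aligned}
s(\mathsf b)&=(GU)_1+o,& s(\mathsf c)&=(GU)_2+o=2D+o,\\
s(\mathsf a)&=\xi(U)+3\epsilon(H+2D),& s(\mathsf x)&=\kappa X+(H+2D)/\tau,\\
s(\mathsf y)&=(\kappa+w)X-(H-D)/\tau .
\end{aligned}\tag{S7}
$$

Take $\mathsf b$ and $\mathsf c$ as core classes, with $\sigma=(1,1)$. We check that this is a pump.

- For (R1), move 2 brings $u_1+u_2$ to zero. From there, if $u_1\ne0$, move 1 reduces $|u_1|$ by one, and move 2 restores $u_1+u_2=0$.
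- For (R2), $u^*=(1,-2)$ has $Gu^*=(-1,-2)$ and $\xi(u^*)=-3$.
- For (R3), move 1 takes the origin to $(-1,0)$.

**Step 3: a good event.** Suppose that the trial begins with $A$ repetitions of $\mathsf c,\mathsf a,\mathsf c,\mathsf b$, with no overrides, and that the first tie is settled as $-1$. This has probability bounded below by an absolute constant. By (S7), for large $K$, each repetition takes $U$ through

$$(0,0),\ (0,-1),\ (-1,1),\ (-1,0),\ (0,0)$$

and increases $H$ by one. Condition on this beginning and restart the clock, so that $H_0=A$, $U_0=0$ and $X_0=0$.

Let $V_t$ be as in Lemma 2(ii) with $\mathcal K=\{\mathsf b,\mathsf c\}$. The lemma applies because $\mu$ and $\delta$ are small and the projections of $\phi_{\mathsf x}$ and $\phi_{\mathsf y}$ have norm $O(1/\tau)$. Also $V_0\le1$.

Let $V'_t=|s_t(\mathsf y)|/(\kappa+w)$, so that $V'_0\le A$. When $V'\ge1$, a nondisturbing patient of $\mathsf y$ lowers it by one. Any patient of $\mathsf x$ or $\mathsf y$ changes it by at most one. Every other patient changes it by at most $1/J$. Hence Lemma 2(i) applies to $V'$.

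Use these tail bounds, (S4), and Lemma 4 with $\alpha=1/10$. With probability at least $1/2$, the conclusions of Lemma 4 hold and

$$
V_t\le F_t/100,\qquad JQ_t\le F_t/100,\qquad V'_t\le\tau/100\qquad(t\le n). \tag{S8}
$$

Indeed, the probabilities that $V_t>(A+\gamma t)/100$ have a small sum for large $A$. Lemma 4(i) gives the corresponding bound on $JQ_t$. The remaining requirements are bounds of at least $\tau/1000$ on $V_t$, $Q_t$ and $V'_t$, which hold by a union bound for large $K$.

**Step 4: the charge persists.** On this event we show by induction that $H_t\ge F_t/2$ for all $t\le n$. Suppose that this holds up to time $t$, and consider any time up to $t$.

The formula for $s(\mathsf y)$ gives $|X|\le V'+|H-D|/J$. By (S8),

$$
|o|\le2\epsilon H+6\epsilon|D|+0.01. \tag{S9}
$$

Also $2|D|\le|s(\mathsf c)|+|o|\le1.5V+|o|$ and $V\le H/50$. It follows that $|D|\le H/10$. Next, $|U_1|=|s(\mathsf b)-s(\mathsf c)|\le V$, because $\|\phi_{\mathsf b}-\phi_{\mathsf c}\|=1$. Hence $|U|\le H/5$.

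Since $H-D>0$, class $\mathsf y$ prefers $+1$ whenever $X\le0$. By (S5) and (S8), $JX\ge-JQ\ge-H/50$, and so $o>0$.

If $H\le J\tau/10$, then $\epsilon H\le0.1$. In that case $o<1$ by (S9), and $3\epsilon(H+2D)<1$. Because $GU$ and $\xi(U)$ are integer valued, (S7) shows that the time is regular. Lemma 4(ii) completes the induction.

**Step 5: counting patients of $\mathsf x$ in arm $+1$.** On the good event, $s_t(\mathsf x)\ge-\kappa Q_t+0.4F_t/\tau$. So patient $t+1$, if in $\mathsf x$, can receive $+1$ only when overridden or when $Q_t\ge0.4F_t/(\kappa\tau)$. Let $N^\dagger$ count the patients of $\mathsf x$ who meet either condition. By (S4),

$$
E(N^\dagger)\le nq\delta+nqJ^{-J/(25\kappa)}+q\sum_{t\ge0}J^{-\lceil0.4(A+\gamma t)/(\kappa\tau)\rceil}.
$$

By (S6) and $\kappa\le9/L$, the second term is at most $qne^{-\ell}=q\max(1,n\delta)$. The third is at most $(2q/J)(1+2.5\kappa\tau/\gamma)$. Thus

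$$E(N^\dagger)\le C(1+n\delta\rho+\rho^2L^{-1}\log n).$$

If $\ell\ge(\log n)/2$, then $\rho^2L^{-1}\log n\le2\rho^2\ell/L\le C$. Otherwise $\delta>n^{-1/2}$, and the same term is at most $Cn\delta\rho$.

By Markov's inequality, with probability bounded below by an absolute constant, at most $C(1+n\delta\rho)$ patients of $\mathsf x$ receive $+1$. Since $q\ge c\rho$, Lemma 1 gives the result. ∎

### Proof of Theorem 4

Put $k=\lceil20/\beta\rceil$, $J=1$ and $\epsilon=1/\tau$. Constants may now depend on $k$.

**The scheme.** The strata are $\mathsf x$, $\mathsf y$, and $(r,i)$ for $r=1,\ldots,k$ and $i\in\mathbb Z_8$. Each $(r,i)$ with $i\ne0$ has probability $1/(14k)$, and each $(r,0)$ has a small constant probability $\mu$. Stratum $\mathsf x$ has probability $n^{-\beta}$, and $\mathsf y$ has the remainder.

Two factors have weight one. The levels of the first are the pairs $\{(r,2j),(r,2j+1)\}$ and $\{\mathsf x,\mathsf y\}$. The levels of the second are the pairs $\{(r,2j-1),(r,2j)\}$ and $\{\mathsf x,\mathsf y\}$.

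There are $5k$ further factors of weight $\epsilon$. Let $I$ be one of the five sets of three cyclically consecutive entries of $(1,3,5,6,7)$. Put $v_i=-(-1)^i$ for $i\in I$, and $v_i=(-1)^i$ otherwise. The factor indexed by $(r,I)$ has three levels:

$$\{\mathsf x\}\cup\{(r,i):v_i=1\},\qquad\{\mathsf y\}\cup\{(r,i):v_i=-1\},\qquad\text{all other strata}.$$

There are $d=5k+2$ factors and $8k+2\le2d$ strata.

**The scores.** Define

$$z_{ri}=(-1)^iD(r,i),\qquad U_r=(z_{ri}-z_{r0})_{i=1}^7,\qquad H_r=z_{r0}+D(\mathsf x),$$

and let $\bar U=\max(|X|,|U_1|,\ldots,|U_k|)$ and $\bar H=\max_r|H_r|$. We have $\sum_{i:v_i=1}(-1)^i=1$. The three levels of factor $(r,I)$ therefore have imbalances $H_r+O(\bar U)$, $-H_r+O(\bar U)$ and $O(\bar U)$. Consequently

$$
\begin{aligned}
(-1)^is(r,i)&=2z_{ri}-z_{r,i-1}-z_{r,i+1}+\epsilon\{b_iH_r+O(\bar U)\},\\
s(\mathsf x)&=2X+\epsilon\{5\textstyle\sum_rH_r+O(\bar U)\},\\
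s(\mathsf y)&=2X-\epsilon\{5\textstyle\sum_rH_r+O(\bar U)\},
\end{aligned}\tag{S10}
$$

where $b_i=5$ for $i\in\{0,2,4\}$, and $b_i=-1$ otherwise.

**The pumps.** For each $r$, take $(r,1),\ldots,(r,7)$ as core classes and $(r,0)$ as the link. Let $G$ be tridiagonal, with diagonal entries 2 and adjacent entries $-1$. Let $\sigma_i=\operatorname{sign}b_i$ and $\xi(u)=-u_1-u_7$.

Condition (R2) holds with $u^*=(1,1,2,2,3,3,2)$, for which $\xi(u^*)=-3$. Move 1 from the origin gives (R3).

For (R1), set $u_0=u_8=0$ and consider the eight differences $u_i-u_{i-1}$, which sum to zero. A move exchanges two adjacent differences if they differ by one. It reduces their sum of squares if they differ by more. If $u\ne0$, some positive and negative differences are separated only by zeros. Exchanges make them adjacent, and one more move reduces the sum of squares. Repeating this reaches the origin.

**A good event.** For each $r$ in turn, let the trial begin with $(r,0),\ldots,(r,7)$, the first tie being settled as $+1$, followed by $A-1$ repetitions of $(r,1),\ldots,(r,7),(r,0)$. By (S10), for large $n$, each of these patients increases the corresponding $z_{ri}$ by one. This beginning has probability bounded away from zero. Condition on it and restart the clock, with every $H_r=A$ and $\bar U=0$.

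Apply Lemma 2(ii) to the set consisting of $\mathsf y$ and all core classes. Their Gram matrix tends to a nonsingular matrix as $\epsilon\to0$. Choose a small $\zeta>0$ depending only on $k$, and then take $A$ and $K$ large. For large $n$, with probability at least $1/2$, all of the following hold.

- The conclusions of Lemma 4 hold for all $k$ pumps.
- $V_t\le\zeta^2F_t$ for all $t\le n$.
- None of the first $\lceil\tau/(10\gamma)\rceil$ patients is in $\mathsf x$.
- $Q_t<k/10$ for all $t\le n$.

The last statement follows from (S4), since $n(8n^{-\beta})^{k/10}\to0$.

**Induction.** On this event we show that, at all times, $F_t/2\le H_r\le\zeta\tau^2+1$ for every $r$. Suppose that this holds up to time $t$, and consider any time $s\le t$.

The scores of $\mathsf y$ and of the core classes are $O(V)$. Inverting $G$ in (S10) gives $\bar U\le C(V+\epsilon\bar H)$ for small $\epsilon$. Also, for large $n$,

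$$\epsilon\bar H\le\min\{(A+s)/\tau,\ 2\zeta\tau\}\le20\zeta F_s.$$

Hence $\bar U\le C\zeta F_s$. For small $\zeta$, it follows that $\bar U\le\min_rH_r/5$ and that each $O(\bar U)$ term in (S10) is at most $\min_rH_r/8$ in absolute value.

For pump $r$, the term multiplied by $\epsilon$ in the first line of (S10) therefore has the sign of $b_i$. The product has absolute value below one if $H_r\le\tau/10$. Such times are thus regular, and Lemma 4 gives the lower bound on $H_r$ at time $t+1$.

Class $\mathsf y$ prefers $+1$ whenever $X\le0$, so $X_t\ge-Q_t$. If patient $t+1$ is in $\mathsf x$, then $F_t=\tau/10$, and

$$s_t(\mathsf x)\ge-2Q_t+4\epsilon\sum_rH_r\ge-2Q_t+k/5>0.$$

That patient receives $-1$. So $H_r$ can increase only through the link $(r,0)$.

Summing the first line of (S10) over $i$ gives $s_t(r,0)\ge9\epsilon H_r-CV_t$. If $H_r\ge\zeta\tau^2$, this is at least $9\zeta\tau-C\zeta^2\tau>0$, and the link receives $-1$. This proves the upper bound at time $t+1$ and completes the induction.

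Every patient of $\mathsf x$ thus receives $-1$ on the good event. Lemma 1 with $N=1$ gives the risk bound. ∎

### Proof of Theorem 5

The upper bound is (S3). For the lower bound, take two equally likely groups of patients and $N=n^3$ equally weighted factors indexed by $j\in\mathbb Z_N$. Each patient has an independent uniform label $\omega\in\mathbb Z_N$. The level of factor $j$ is $\omega$ in group 1 and $\omega+j$ in group 2.

With probability tending to one, all labels are distinct. Two patients of the same group then share no level, and two patients of different groups share exactly one. Let $D_1$ and $D_2$ be the imbalances of the groups. Group 1 prefers $-\operatorname{sign}D_2$, and group 2 prefers $-\operatorname{sign}D_1$.

Consider the Markov chain $(D_1,D_2)$ with these preferences, and suppose $p>1/2$. Where $D_1D_2>0$, it drifts toward the axes and reaches one almost surely. From an axis it enters $\{D_1D_2<0\}$ within two steps, with probability bounded below. There both coordinates drift outward, so it stays in that quadrant forever with probability bounded below.

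The chain is therefore eventually absorbed in one of the two quadrants with $D_1D_2<0$, almost surely. Let $n_1,\ldots,n_4$ be the sizes of the four group-by-arm cells, in decreasing order. Then $(n_1,\ldots,n_4)/n\to(p,p,\delta,\delta)/2$ in probability. This is also true when $p=1/2$.

Let the responses be Bernoulli with means depending only on group and arm. Give the four means independent $\mathrm{Beta}(b,b)$ priors. The assignments do not depend on these means, and $\theta$ is half of a signed sum of them. The Bayes risk under squared error is therefore

$$
\frac14\sum_{j=1}^4E\Big\{\frac b{2(2b+1)(2b+n_j)}\Big\}.
$$

By Fatou's lemma, the lower limit of $n$ times this risk is at least $b/\{2(2b+1)p\delta\}$. Letting $b\to\infty$ gives $1/(4p\delta)$. ∎
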